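\documentclass[aps,pra,amsmath,amssymb,onecolumn,nofootinbib]{revtex4}
\newcommand{\MM}{\mathcal M}
\newcommand{\nc}{n_B^{nc}}
\newcommand{\out}{{\rm out}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Bose-Fermi Pairs and the Luttinger Theorem at Arbitrary Coupling\\ within a Resummed $T$-matrix Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A zero-temperature Bose-Fermi mixture with a contact interaction is treated in a $T$-matrix approximation in which the fermion self-energy is summed to all orders and fed back into the ladder, while the internal boson lines carry only the boson chemical potential. We prove that these equations have a solution for every scattering length, mass ratio, and pair of densities. Every solution satisfies the Luttinger theorem exactly, has positive quasiparticle weights, and has fermion occupation numbers and a condensate fraction between zero and one. For vanishing boson density the theory gives the full $T$-matrix polaron or the molecule, whichever lies lower. If the bosons are the minority, the condensate is present at weak coupling and vanishes identically at strong coupling, where two Fermi spheres of atoms and molecules remain.
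\end{abstract}
\maketitle

\section{Introduction}

Ultracold Bose-Fermi (BF) mixtures can now be followed across a Feshbach resonance. Experiments have addressed fermions in a condensate \cite{Yan}, bosons in a Fermi sea \cite{Fritsche}, and the transition from a polaronic condensate to a Fermi gas of molecules \cite{Duda}. The usual theoretical tool is the $T$-matrix approximation. A basic test for it is the Luttinger theorem \cite{Luttinger}, according to which the fermion density fixes the volume enclosed by the Fermi surfaces.

Sogo, Schuck, and Urban \cite{SSU} applied this test to the particle-particle random phase approximation (RPA), a variant of the Nozi\`eres-Schmitt-Rink approach \cite{NSR} that keeps the self-energy to first order. They found the theorem to hold within their numerical accuracy. The truncation, however, confines the method to weak correlations. The quasiparticle weight and the condensate density can become negative, the polaron energy is reproduced only at weak coupling, and the molecular regime is out of reach. They left open how to sum the self-energy without losing the Luttinger theorem.

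Later work has answered parts of this question. For polarized Fermi gases the theorem was proved analytically in first-order RPA \cite{US}. It fails once the Dyson equation is summed, even in renormalized RPA \cite{Durel}, and a self-consistent energy shift restores it only approximately \cite{Pirolo}. For BF mixtures, the summed non-self-consistent $T$-matrix compares well with Monte Carlo data \cite{Guidini}, and its two-dimensional version has been shown to respect the theorem in the weak-coupling limit \cite{Chiarappa}. A recent variational approach reproduces both polaron limits, but neglects the Pauli blocking among the excited fermions \cite{Foster}.

There are also general arguments based on the Luttinger-Ward functional, for the exact BF problem \cite{PSB} and for conserving approximations in Fermi gases \cite{PS}. They presuppose a solution with suitable low-energy properties, and such arguments can fail at strong coupling \cite{Africani}. The fully self-consistent BF $T$-matrix has been studied numerically in the normal phase at finite temperature \cite{Manabe}.

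In this paper we dress only the fermion lines. For the resulting equations, taken directly at zero range and zero temperature, we prove the following.
\begin{itemize}
\item[(i)] Every solution has finitely many sharp Fermi surfaces with positive weights, and obeys the Luttinger theorem exactly.
\item[(ii)] A solution exists for all masses, all positive densities $n_B$ and $n_F$, and all values of the inverse scattering length $1/a$.
\item[(iii)] All solutions have the polaron or molecule limit of the $T$-matrix theory for $n_B\to0$. For $n_B<n_F$ they are condensed at weak coupling and purely fermionic at strong coupling.
\end{itemize}
To our knowledge, no approximation for the resonant mixture has previously been shown to have these properties together. Ladders with one dressed and one bare line go back to Kadanoff and Martin \cite{KM}. A fixed-point argument on spectral measures was used for a finite-temperature impurity approximation in Ref.~\cite{Cances}. Here we must also control the ultraviolet divergence, the Fermi surfaces, the condensate, and the two number equations.

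Section \ref{sec:T} sets up the equations and their analytic properties. Statements (i), (ii), and (iii) are derived in Sections \ref{sec:L}, \ref{sec:E}, and \ref{sec:lim}. Section \ref{sec:sum} discusses their scope.

\section{The boson-fermion $T$-matrix with dressed fermions}
\label{sec:T}

\subsection{Equations}

As in Ref.~\cite{SSU}, spinless fermions $\psi$ and bosons $\sqrt{n_0}+\varphi$ interact only through a BF contact force ($\hbar=1$):
\begin{equation}
H=\int d^3r\Big[-\psi^\dagger\frac{\nabla^2}{2m_F}\psi-\varphi^\dagger\frac{\nabla^2}{2m_B}\varphi
+g\,\psi^\dagger\psi\,(\sqrt{n_0}+\varphi^\dagger)(\sqrt{n_0}+\varphi)\Big].
\end{equation}
The coupling $g$ is eliminated in favor of $a$ in the usual way. We write $\int_k=\int d^3k/(2\pi)^3$, $M=m_B+m_F$, $m_r=m_Bm_F/M$, $k_F=(6\pi^2n_F)^{1/3}$, and
\begin{equation}
\varepsilon_k=\frac{k^2}{2m_F},\qquad \xi_k=\varepsilon_k-\mu_F,\qquad
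\omega_p=\frac{p^2}{2m_B}+\Delta,\qquad \Delta=-\mu_B .
\end{equation}
The internal boson propagator is $G_B^0=1/(z-\omega_p)$. For $\Delta>0$ it has no hole part. The fermion self-energy then involves only the hole part of the $T$-matrix, and the ladder only the particle part of the fermion Green's function. We denote their spectral measures by $A$ and $B$.

Precisely, an \emph{input} is a set $(A,B,\mu_F,\Delta,n_0)$ with $\Delta>0$, $n_0\ge0$, and rotation-invariant positive measures $A$ and $B$. The measure $A(d{\bf K},dx)$ lives on energies $x\le0$ and has a finite total mass $C$. The measure $B(k,dx)$ lives on $x\ge0$ and has mass $|B(k)|\le1$. Its distance from a free particle with energy shifted by $s\ge0$ is
\begin{equation}
d_s(k)=\int B(k,dx)\,|x-\varepsilon_k-s|+(\varepsilon_k+s)\,(1-|B(k)|).
\label{ds}
\end{equation}
We require $d_0(k)=O(1+k^{2/3})$, which means that fast fermions are almost free.

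The self-energy due to non-condensed bosons and the renormalized ladder are
\begin{align}
\Sigma(k,z)&=\int\frac{A(d{\bf K},dx)}{z-x+\omega_{{\bf K}-{\bf k}}},\label{Sigma}\\
\Gamma^{-1}(K,z)&=\frac{m_r}{2\pi a}-b\sqrt{\frac{K^2}{2M}+\Delta+s-z}+R_s(K,z),\label{Gamma}\\
R_s(K,z)&=\int_k\left[\int\frac{B(k,dx)}{x+\omega_{{\bf K}-{\bf k}}-z}
-\frac1{\varepsilon_k+s+\omega_{{\bf K}-{\bf k}}-z}\right],\label{R}
\end{align}
with $b=m_r\sqrt{2m_r}/(2\pi)$. The square root is the vacuum ladder that has been subtracted in $R_s$, so Eq.~(\ref{Gamma}) does not depend on $s$. We shall also need
\begin{equation}
Q(K,z)=\partial_z\Gamma^{-1}(K,z)=\int_k\int\frac{B(k,dx)}{(x+\omega_{{\bf K}-{\bf k}}-z)^2}.
\end{equation}

The condensate mixes a fermion with a pair of the same momentum. We sum this mixing and $\Sigma$ to all orders by inverting a matrix:
\begin{equation}
\MM(k,z)=\begin{pmatrix}z-\xi_k-\Sigma&-\sqrt{n_0}\\-\sqrt{n_0}&\Gamma^{-1}\end{pmatrix},\qquad
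\MM^{-1}=\begin{pmatrix}G&\sqrt{n_0}\,\Gamma G\\\sqrt{n_0}\,\Gamma G&T\end{pmatrix}
=\int\frac{\sigma(k,dx)}{z-x}.
\label{M}
\end{equation}
Thus $G^{-1}=z-\xi_k-\Sigma-n_0\Gamma$ and $T=\Gamma+n_0\Gamma^2G$. We verify below that $\sigma$ is a positive matrix-valued measure. It defines the output
\begin{equation}
A_\out=\theta(-x)\,\sigma_{22}(K,dx)\frac{d^3K}{(2\pi)^3},\qquad B_\out=\theta(x)\,\sigma_{11}(k,dx).
\end{equation}

The occupation numbers are
\begin{equation}
\rho_F(k)=\int_{x<0}\sigma_{11}(k,dx),\qquad
\rho_B(p)=\int_K\int_{x<0}\int_{x'>0}\frac{\sigma_{22}(K,dx)\,\sigma_{11}({\bf K}-{\bf p},dx')}{(x'-x+\omega_p)^2},
\end{equation}
where $\rho_B$ comes from inserting the $TG$ loop between two lines $G_B^0$. For $B=B_\out$ its integral is
\begin{equation}
\nc=\int_K h(K),\qquad h(K)=\int_{x<0}\sigma_{22}(K,dx)\,Q(K,x).
\label{h}
\end{equation}
We use Eq.~(\ref{h}) to define $\nc$ for any input. The normal minus the anomalous boson self-energy at zero momentum and frequency is
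\begin{equation}
\Sigma_B=\int_k\beta(k),\qquad
\beta(k)=\int\frac{dy}{2\pi}\det\MM^{-1}(k,iy)=\int\frac{dy}{2\pi}(\Gamma G)(k,iy).
\label{beta}
\end{equation}

A \emph{solution} is an input that satisfies
\begin{equation}
\begin{gathered}
A=A_\out,\qquad B=B_\out,\qquad n_F=\int_k\rho_F,\qquad n_B=n_0+\nc,\\
\Delta+\Sigma_B\ge0,\qquad n_0\,(\Delta+\Sigma_B)=0.
\end{gathered}
\label{sc}
\end{equation}
The second line is the Hugenholtz-Pines relation $\mu_B=\Sigma_B$ if $n_0>0$, and the condition of stability against condensation if $n_0=0$. With free fermion lines inside $\Gamma$ and $T$, one recovers the fermion self-energy of Ref.~\cite{Guidini}.

\subsection{Analytic properties}

The following statements hold for any input. We fix units of length and mass and take $n_0\le2n_B$. The constants implied by $\lesssim$ and $\gtrsim$ depend only on the masses and on upper bounds for $n_F$, $n_B$, and $1/a$.

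For $\Re z\le0$ put $E=\omega_{{\bf K}-{\bf k}}-z$. Then $|x+E|\ge|E|\ge|{\bf K}-{\bf k}|^2/2m_B$ for $x\ge0$, and the bracket in Eq.~(\ref{R}) is at most $\min\{2,d_s/\varepsilon_k\}/|E|$ in modulus. Suppose that $d_s(k)\lesssim W+k^{2/3}$ with $W\ge1$. Since the convolution of two radially decreasing functions is largest at the origin,
\begin{equation}
|R_s(K,z)|\lesssim\int d^3k\,\frac{\min\{1,d_s(k)/k^2\}}{|{\bf K}-{\bf k}|^2}\lesssim\sqrt W\qquad(\Re z\le0).
\label{Rb}
\end{equation}
When $k^2/W$ is large, Eq.~(\ref{ds}) shows that $B(k)$ has mass at least $1/2$ in $[0,2(\varepsilon_k+s)]$. Keeping only a shell $r<k<2r$, with $r^2$ a large multiple of $W+K^2+\Delta+s+|z|$, we get
\begin{equation}
\int_k\int\frac{B(k,dx)}{|x+\omega_{{\bf K}-{\bf k}}-z|^2}\gtrsim(W+K^2+\Delta+s+|z|)^{-1/2}.
\label{Qlow}
\end{equation}
The left side equals $\Im\Gamma^{-1}/\Im z$ for nonreal $z$, and $Q$ for real $z\le0$. In the other direction, $|B|\le1$ gives
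\begin{equation}
|Q(K,z)|\lesssim(\Delta+|z|)^{-1/2}\qquad(\Re z\le0).
\label{Qup}
\end{equation}

The matrix $\Im\MM$ is positive definite for $\Im z>0$. From $|\Sigma|\le C/|\Im z|$ and Eq.~(\ref{Rb}),
\begin{equation}
\MM_{11}=z+O(1),\qquad\MM_{22}=-b\sqrt{-z}+O(1)
\label{asy}
\end{equation}
at large $|z|$ on nonreal rays with $\Re z\le0$. The Herglotz representation theorem \cite{GT} then gives the representation (\ref{M}), with $\sigma_{11}$ a probability measure and $\sigma_{22}([-Y,Y])\le2Y|\Im T(iY)|=O(\sqrt Y)$ for large $Y$.

In the window $|z|<\Delta$, $\MM$ is analytic, and on the real axis it is real and strictly increasing. It is also even and analytic in $k$ near the real axis, because a small imaginary part of $k$ keeps the denominators in Eqs.~(\ref{Sigma}) and (\ref{R}) away from zero. Moreover, $\MM_{11}(k,0)\le-\xi_k$, and $\MM_{22}(k,0)\to-\infty$ for $k\to\infty$. So $\MM(k,0)$ is negative definite at large $k$, and its determinant has only finitely many zeros. These radii are the Fermi surfaces. At any other $k$, a neighborhood of $x=0$ is free of spectrum, and we define
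\begin{equation}
N(k)=\text{number of positive eigenvalues of }\MM(k,0),\qquad n_L=\int_kN(k).
\end{equation}
Thus $N(k)\in\{0,1,2\}$ counts the Fermi seas containing $k$, and $n_L$ is their total volume divided by $(2\pi)^3$.

For $x\le0$, $\Gamma^{-1}(k,x)$ is real and increasing. Wherever it is nonzero,
\begin{equation}
\sigma_{22}(k,dx)=n_0\Gamma^2(k,x)\,\sigma_{11}(k,dx).
\label{hole}
\end{equation}
In particular, the hole part of $\sigma_{22}$ has finite mass. If $\Gamma^{-1}(k,0)<0$, Eq.~(\ref{hole}) holds for all $x<0$, and closing the contour in Eq.~(\ref{beta}) to the left gives
\begin{equation}
\beta(k)=\int_{x<0}\Gamma(k,x)\,\sigma_{11}(k,dx).
\label{betahole}
\end{equation}

Finally, we bound the width of the fermion spectral function,
\begin{equation}
\gamma(k)=\int\sigma_{11}(k,dx)\,|x-\xi_k|=\frac2\pi\int_0^\infty dy\,\Re\,[1-iyG(k,\xi_k+iy)].
\end{equation}
The integrand lies in $[0,1]$. Also $1-iyG=-(\Sigma+n_0\Gamma)G$, with $|G|\le1/y$ and $|\Sigma|\le C/y$. Equation (\ref{Qlow}) with $s=0$ gives $|\Gamma|\lesssim\sqrt{U+y}/y$, where $U=k^2+W+\Delta+|\mu_F|$. Integration over $y$ yields
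\begin{equation}
\gamma(k)\lesssim\sqrt C+n_0^{2/3}+\sqrt{n_0}\,U^{1/4}.
\label{width}
\end{equation}
Directly from the definitions, the width controls the output:
\begin{equation}
d_s^{\,\out}(k)\le\gamma(k)+|\mu_F+s|,\qquad|\rho_F(k)-\theta(-\xi_k)|\le\gamma(k)/|\xi_k|.
\label{dout}
\end{equation}

\section{Occupation numbers and the Luttinger theorem}
\label{sec:L}

We first show that for any input and any $k$ off the Fermi surfaces,
\begin{equation}
\rho_F(k)+h(k)-f(k)=N(k),\qquad
f(k)=-\int_{x>0}\sigma_{11}(k,dx)\,\partial_x\Sigma(k,x)\ge0.
\label{local}
\end{equation}
To this end we integrate
\begin{equation}
\partial_z\ln\det\MM=G-G\,\partial_z\Sigma+TQ
\label{dlog}
\end{equation}
with $dz/(2\pi i)$ from $-iY$ to $iY$ and let $Y\to\infty$.

For $z=iy$ with $y>0$, both eigenvalues of $\MM$ lie in the upper half plane. The sum of their arguments starts at $\pi(2-N)$ for $y=0$. By Eq.~(\ref{asy}) it tends to $\pi/2+3\pi/4$. The left side of Eq.~(\ref{dlog}) therefore gives $N-3/4$.

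On the right side we insert the spectral representations. The first term gives $\rho_F-1/2$. In the second, the poles of $\partial_z\Sigma$ are all negative, and closing the contour to the right gives $-f$. In the third we split $T=T^<+T^>$ according to the sign of $x$. The poles of $Q$ are all positive, so $T^<Q$ gives $h$.

The remaining product $T^>Q$ is analytic for $\Re z\le0$, but the contact interaction makes it decay slowly. It is $O(1/|z|)$ throughout this half plane, by Eq.~(\ref{Qup}) and $\sigma_{22}([0,Y])=O(\sqrt Y)$. On each nonreal ray with $\Re z<0$ we have $T^>\simeq-1/(b\sqrt{-z})$. Cauchy's estimate applied to Eq.~(\ref{Rb}) gives $Q\simeq b/(2\sqrt{-z})$ there. Hence $zT^>Q\to1/2$, and dominated convergence on the left semicircle shows that this term contributes $-1/4$. The constants cancel, which proves Eq.~(\ref{local}).

We now integrate Eq.~(\ref{local}) over $k$. Since $f$ and $h$ have positive integrands, the order of integration is free, and
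\begin{equation}
\int_k\rho_F-n_L=\int A\,Q_\out-\int A_\out\,Q,
\label{defect}
\end{equation}
where $Q_\out$ is $Q$ computed with $B_\out$. This is the exact violation of the Luttinger theorem when the Dyson equation is summed with an arbitrary input. For a solution, the two terms on the right are identical, and they are finite by Eq.~(\ref{Qup}). Therefore \emph{every solution satisfies the Luttinger theorem}:
\begin{equation}
n_F=\int_kN(k),\qquad \int_kf=\int_kh=\nc .
\label{LT}
\end{equation}
If there is a single Fermi sphere, its radius is exactly $k_F$.

The positivity of $\sigma$ gives $0\le\rho_F\le1$ and $\rho_B\ge0$, and hence $0\le n_0\le n_B$. For $n_0>0$ only one eigenvalue of $\MM(k,0)$ can vanish at a Fermi surface. It increases with energy, so it produces an isolated pole of $G$, which lies at negative energy exactly when that eigenvalue is positive. The rest of the spectrum stays away from zero and depends continuously on $k$. The jump of $\rho_F$ is thus $Z$ times the jump of $N$, with
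\begin{equation}
Z=\big[1-\partial_z\Sigma+n_0\Gamma^2Q\big]^{-1}_{z=0}\in(0,1].
\end{equation}
Here $\Gamma$ is finite because $\MM_{11}\MM_{22}=n_0$. For $n_0=0$ the formula holds at the zeros of $\MM_{11}$, without the last term.

For $n_0=0$ the contour argument applies to each diagonal element separately. With $N_i=\theta(\MM_{ii}(k,0))$ it gives $\rho_F-f=N_1$ and $h=N_2$. Therefore
\begin{equation}
\int_kN_2=n_B,\qquad\int_kN_1=n_F-n_B\qquad(n_0=0).
\label{LT2}
\end{equation}
These are the two separate Luttinger counts obtained from the Luttinger-Ward functional in Ref.~\cite{PSB}. They imply that for $n_B>n_F$ every solution has a condensate.

Equations (\ref{local}) and (\ref{LT}) also relate the depletion to the number of fermions outside the Fermi seas:
\begin{equation}
\nc-\int_{N=0}\rho_F=\int_{N\ge1}f+\int_{N=0}h\ \ge\ 0.
\end{equation}
The terms on the right are absent in first-order RPA, where equality was found \cite{SSU}. In that approximation $T$ has one hole pole for each $k<k_F$, with residue $n_0\Gamma^2\rho_F$, where $\rho_F=(1+n_0\Gamma^2Q)^{-1}$ is evaluated at the pole. Hence $h=1-\rho_F$ for $k<k_F$. The RPA expressions for $\rho_F(k>k_F)$ and $\rho_B$ both integrate to $\int_{k<k_F}h$, which gives an analytic derivation of both sum rules of Ref.~\cite{SSU}.

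\section{Existence of a solution at arbitrary coupling}
\label{sec:E}

We now prove that \emph{Eqs.~(\ref{sc}) have a solution for all $m_B,m_F,n_B,n_F>0$ and all real $1/a$.} We shall confine the unknowns to a compact set, find a fixed point there, and show that the confinement has no effect. The last step needs bounds on the unknowns, which we derive first.

\subsection{Upper bounds}

Consider an input with $B=B_\out$ and $A=\lambda A_\out$, where $0<\lambda\le1$. By Eq.~(\ref{defect}), $\int_k\rho_F\le n_L$. Let $W\ge1$ be the smallest number with $d_0\le W+k^{2/3}$. It is finite by Eqs.~(\ref{width}) and (\ref{dout}). Set
\begin{equation}
w=1+\sqrt C+(W+\Delta+|\mu_F|)^{1/4},\qquad\text{so that}\qquad\gamma(k)\lesssim w+\sqrt k .
\label{w}
\end{equation}

(a) \emph{If $n_L\le n_F$, then $\mu_F\lesssim w$.} If $\mu_F/w$ were large, Eq.~(\ref{dout}) would give $\rho_F\ge1/2$ for $\varepsilon_k\le\mu_F/2$. Then $n_F\gtrsim\mu_F^{3/2}$, which is impossible since $w\ge1$.

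(b) \emph{If $\mu_F\lesssim w$ and $n_L>0$, then $|\mu_F|\lesssim w$.} Choose $s=\max\{0,-\mu_F\}$. Then $d_s\lesssim w+k^{2/3}$ by Eq.~(\ref{dout}). Equations (\ref{Gamma}) and (\ref{Rb}) give a constant $c_1$ such that, for $x\le0$,
\begin{equation}
-\Gamma^{-1}(K,x)\gtrsim\sqrt{K^2+\Delta+s+|x|}\qquad\text{whenever}\quad K^2+\Delta+s+|x|\ge c_1w.
\label{neg}
\end{equation}
Also $\MM_{11}(k,0)\le-s$. If $s/w$ were large, $\MM(k,0)$ would be negative definite for all $k$, and $n_L$ would vanish.

(c) \emph{If $n_L=n_F$ and $\Delta/w$ is large, then $\Delta+\Sigma_B>0$ and $\nc\le n_0/2$.} In this case Eq.~(\ref{neg}) holds for all $K$ and $x\le0$. Equations (\ref{betahole}), (\ref{hole}), and (\ref{Qup}) then give $|\Sigma_B|\lesssim n_F/\sqrt\Delta$ and $\nc\lesssim n_0n_F/\Delta^{3/2}$.

(d) \emph{If $n_L=n_F$ and $\Delta\lesssim w$, the mass of $A_\out$ obeys $C_\out\lesssim\sqrt w\,(n_0+\nc)$.} The region $K^2+|x|\ge c_1w$ contributes $\lesssim n_0n_F/w$, by Eqs.~(\ref{hole}) and (\ref{neg}). In the remaining region $Q\gtrsim1/\sqrt w$ by Eq.~(\ref{Qlow}), so it contributes $\lesssim\sqrt w\,\nc$.

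For a solution, the conclusion of (c) would force $n_0=\nc=0$. Hence $\Delta\lesssim w$. We also have $W\lesssim w$ by Eq.~(\ref{dout}) and $C\lesssim\sqrt w\,n_B$ by (d). The definition (\ref{w}) then gives $w\lesssim1+w^{1/4}$. Thus every solution satisfies
\begin{equation}
|\mu_F|,\ \Delta,\ W\lesssim1,\qquad C\lesssim n_B .
\label{apriori}
\end{equation}

\subsection{Lower bound on $\Delta$}

For real symmetric $2\times2$ matrices let $D(P,P')=P_{11}P'_{22}+P_{22}P'_{11}-2P_{12}P'_{12}$. This is nonnegative when both matrices are positive semidefinite. Inserting Eq.~(\ref{M}) into Eq.~(\ref{beta}) gives
\begin{equation}
-\beta(k)=\int_{x<0}\int_{x'>0}\frac{D\big(\sigma(k,dx),\sigma(k,dx')\big)}{x'-x}\ \ge\ 0.
\label{D}
\end{equation}
Consider inputs with $n_L=n_F$, $\Delta\le1$, and $C,W,|\mu_F|\le2L$ for some $L$. We claim that
\begin{equation}
-\Sigma_B\ge c_2\sqrt\Delta .
\label{low}
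\end{equation}
Here $c_2>0$ and the other constants of this subsection may also depend on $L$, $a$, and $n_F$. They do not depend on $\Delta$ or $n_0$.

The set where $N\ge1$ lies in a fixed ball, and its measure $\int_{N\ge1}1$ is at least $n_F/2$. For $k$ in this set define
\begin{equation}
\ell(x)=\frac{Y^2}{x^2+Y^2},\qquad P=\int_{x<0}\ell\,\sigma,\qquad S=\int\ell\,\sigma=-Y\Im\MM^{-1}(k,iY).
\end{equation}
By Eq.~(\ref{asy}), $S_{11}\to1$, $S_{12}\to0$, and $S_{22}\to\infty$ uniformly as $Y\to\infty$. The hole mass of $\sigma_{22}$, and with it $P_{22}$, is uniformly bounded by Eqs.~(\ref{asy}) and (\ref{hole}). Since $1/(x'-x)\ge\ell(x)\ell(x')/Y$, for large $Y$ we have
\begin{equation}
-Y\beta\ge D(P,S-P)\ge P_{11}(S_{22}-2P_{22})+P_{22}S_{11}-|S_{12}|\tr P\ge\tfrac12\tr P .
\end{equation}
On the other hand, Eqs.~(\ref{local}) and (\ref{Qup}), together with $(1-\ell)/\sqrt{|x|}\le1/\sqrt Y$, give
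\begin{equation}
1\le\rho_F+h\le P_{11}+(1-S_{11})+\frac{c\,P_{22}}{\sqrt\Delta}+\frac{c}{\sqrt Y}.
\end{equation}
For a fixed large $Y$, $\tr P$ is therefore at least a constant times $\sqrt\Delta$. Integration over $k$ proves Eq.~(\ref{low}). Consequently, $\Delta+\Sigma_B\ge0$ implies
\begin{equation}
\Delta\ge\min\{1,c_2^2\}.
\label{gap}
\end{equation}

\subsection{Fixed point}

Choose $L$ large, then $0<\Delta_0<\min\{1,c_2^2\}$ and $0<\nu<n_B/2$. Let $\mathcal K$ be the set of inputs with
\begin{equation}
C\le L,\qquad d_0(k)\le2L+k^{2/3},\qquad|\mu_F|\le L,\qquad\Delta_0\le\Delta\le L,\qquad\nu\le n_0\le2n_B .
\label{K}
\end{equation}
We give $A$ and $B\,d^3k$ the vague topology, i.e., convergence against continuous functions of compact support. The set $\mathcal K$ is convex, metrizable, and compact. The constraint on $d_0$ is closed because $|x-\varepsilon_k|-\varepsilon_k$ is continuous and is nonnegative for $x\ge2\varepsilon_k$.

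Define a map on $\mathcal K$ by
\begin{equation}
\begin{gathered}
A\mapsto\lambda A_\out,\quad\lambda=\min\{1,L/C_\out\},\qquad B\mapsto B_\out,\\
\mu_F\mapsto[\mu_F+n_F-n_L],\qquad
\Delta\mapsto[\Delta+n_0+\nc-n_B],\qquad
n_0\mapsto[n_0-\Delta-\Sigma_B],
\end{gathered}
\label{map}
\end{equation}
where $[\,\cdot\,]$ denotes the nearest point of the allowed interval. On $\mathcal K$ we have $w\lesssim\sqrt L$. Hence $d_0^{\,\out}\le L+c(\sqrt L+\sqrt k)\le2L+k^{2/3}$ for large $L$, and the map preserves $\mathcal K$.

To prove continuity, take a convergent sequence in $\mathcal K$. The kernel in Eq.~(\ref{Sigma}) vanishes at infinity, and the large-$k$ tail of Eq.~(\ref{R}) is uniformly small. Thus $\MM$ converges locally uniformly in $k$ and $z$, for $z$ nonreal or inside the window, and $Q$ converges locally uniformly for $z\le0$.

Fix $k$ off the limiting Fermi surfaces. Then $\sigma$ converges vaguely, and a fixed neighborhood of $x=0$ is eventually free of spectrum. By Eqs.~(\ref{width}) and (\ref{hole}), no mass of $\sigma_{11}$ or of the hole part of $\sigma_{22}$ escapes to infinite energy. So these measures converge together with their masses on each side of $x=0$, and $N$, $h$, and $\beta$ converge as well.

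It remains to integrate over $k$. On bounded sets of $k$ all these quantities are uniformly bounded. For $\beta$, use Eq.~(\ref{asy}) at $|y|>Y$ for a fixed large $Y$. At $|y|<Y$ use $\Gamma G=(\MM^{-1})_{12}/\sqrt{n_0}$, $n_0\ge\nu$, $|\sigma_{12}|\le(\sigma_{11}+\sigma_{22})/2$, and $|\int_{-Y}^Ydy/(iy-x)|\le\pi\min\{1,Y/|x|\}$. For large $k$ we have $N=0$ and $\Gamma=O(1/k)$ on $x\le0$. In addition,
\[
\int_k\rho_F\le n_L+\int A\,Q_\out\le n_L+cL/\sqrt{\Delta_0}.
\]
By Eqs.~(\ref{hole}) and (\ref{betahole}), the region $k>r$ therefore contributes $O(1/r)$ to $C_\out$, $\nc$, and $\Sigma_B$, uniformly on $\mathcal K$. This proves continuity. The condition $n_0\ge\nu$ was used only for the integral $\Sigma_B$.

By the Schauder-Tychonoff theorem, a continuous map of a compact convex subset of a locally convex space into itself has a fixed point. We examine a fixed point of Eq.~(\ref{map}), keeping in mind that $w\lesssim\sqrt L\ll L$.

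\begin{enumerate}
\item Either $\mu_F=-L$ or $n_L\le n_F$. By (a), $\mu_F\lesssim w$ in both cases. So $\mu_F<L$, which requires $n_L\ge n_F$. By (b), $\mu_F>-L$, and therefore $n_L=n_F$.
\item If $\Delta/w$ were large, (c) would force $n_0=\nu$ and $n_0+\nc<n_B$. This would require $\Delta=\Delta_0<1$, a contradiction. Hence $\Delta\lesssim w$, so $\Delta<L$ and $n_0+\nc\le n_B$.
\item In particular $n_0<2n_B$. Therefore $\Delta+\Sigma_B\ge0$, with equality unless $n_0=\nu$.
\item By (d), $C_\out<L$, so $\lambda=1$. Equation (\ref{defect}) gives $\int_k\rho_F=n_F$.
\item By Eq.~(\ref{gap}), $\Delta>\Delta_0$. Therefore $n_0+\nc=n_B$.
\end{enumerate}

If some $\nu$ gives a fixed point with $n_0>\nu$, it solves Eqs.~(\ref{sc}). Otherwise let $n_0=\nu\to0$ along a convergent subsequence, with $L$ and $\Delta_0$ fixed. The first line of Eqs.~(\ref{sc}) passes to the limit by continuity. Since $-\beta\ge0$ converges almost everywhere, Fatou's lemma preserves $\Delta+\Sigma_B\ge0$. The limit is a solution with $n_0=0$. This completes the proof.

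\section{Polaron and molecular limits}
\label{sec:lim}

The results of this section apply to all solutions, so they do not require uniqueness.

\subsection{Vanishing boson density}

Let $\Gamma_\Delta$ be the ladder of a free Fermi sea with $\mu_F=E_F=k_F^2/2m_F$. Its inverse decreases strictly with $\Delta$. Define
\begin{equation}
\begin{gathered}
\Delta_{\rm mol}=\inf\{\Delta>0:\Gamma_\Delta^{-1}(K,0)\le0\text{ for all }K\},\qquad
F(\Delta)=\Delta+\int_{q<k_F}\Gamma_\Delta(q,\xi_q),\\
\Delta_*=\inf\{\Delta>\Delta_{\rm mol}:F(\Delta)\ge0\}.
\end{gathered}
\end{equation}
If $\Delta_{\rm mol}>0$, then $-\Delta_{\rm mol}$ is the energy of the lowest Pauli-blocked molecule, measured from $E_F$. The function $F$ increases strictly for $\Delta>\Delta_{\rm mol}$, and $F=0$ is the polaron equation of Refs.~\cite{Chevy,Combescot}. Thus $-\Delta_*$ is the polaron energy if the polaron lies below the molecule, and the molecule energy otherwise. We show that
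\begin{equation}
\lim_{n_B\to0}\mu_B=-\Delta_*,\qquad
\lim_{n_B\to0}\frac{n_0}{n_B}=\Big[1-\int_{q<k_F}\partial_z\Gamma_{\Delta_*}(q,\xi_q)\Big]^{-1}\quad\text{if }\Delta_*>\Delta_{\rm mol}.
\label{pol}
\end{equation}
The last expression is the polaron residue, in agreement with the general argument of Ref.~\cite{Guidini}.

By Eqs.~(\ref{apriori}) and (\ref{gap}), any sequence of solutions with $n_B\to0$ has a convergent subsequence, whose limit has $A=0$, $n_0=0$, and $\Delta>0$. The limiting fermions are free. Continuity gives $\nc=0$, so $N_2=h=0$ almost everywhere. It follows that $\mu_F=E_F$ and $\Delta\ge\Delta_{\rm mol}$.

If $\Delta=\Delta_{\rm mol}$, Fatou's lemma and Eq.~(\ref{betahole}) give $F(\Delta)\ge0$, so $\Delta=\Delta_*$. If $\Delta>\Delta_{\rm mol}$, then $\Gamma^{-1}(K,x)$ is eventually negative and bounded away from zero for all $K$ and $x\le0$. Equation (\ref{hole}) gives
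\begin{equation}
n_B=n_0\Big[1+\int_k\int_{x<0}\Gamma^2Q\,\sigma_{11}\Big].
\label{frac}
\end{equation}
Hence $n_0>0$ and $\Delta+\Sigma_B=0$. We may pass to the limit in Eqs.~(\ref{betahole}) and (\ref{frac}), because $\int_k\rho_F=n_F$ and $\Gamma$ decays uniformly at large $k$ and $|x|$. This gives $F(\Delta)=0$. With $\partial_z\Gamma=-\Gamma^2Q$, Eq.~(\ref{pol}) follows.

In this second case $N=\theta(G^{-1}(k,0))$. On bounded sets, $G^{-1}(k,0)$ converges to $E_F-\varepsilon_k$ together with its derivative. For small $n_B$ there is therefore a single Fermi sphere, and by Eq.~(\ref{LT}) its radius is exactly $k_F$.

\subsection{Weak and strong coupling at fixed concentration}

For $1/(k_Fa)\to-\infty$ the bounds (\ref{apriori}) are uniform. Equations (\ref{Gamma}) and (\ref{Rb}) then make $\Gamma^{-1}(K,x)$ negative for all $K$ and $x\le0$. Equation (\ref{frac}) applies, so $n_0>0$.

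In contrast, \emph{for fixed $n_B/n_F<1$ and sufficiently large $1/(k_Fa)$, every solution has $n_0=0$, with one Fermi sphere of molecules and one of unpaired fermions.} To prove this, fix $a>0$ and let the densities tend to zero. It suffices to consider sequences along which $\mu_F\to\bar\mu$ and $\Delta\to\bar\Delta\ge0$.

By Eqs.~(\ref{width}) and (\ref{apriori}), $\gamma\lesssim\sqrt{n_B}\,(1+\sqrt k)$. Equation (\ref{dout}) and $n_F\to0$ give $\bar\mu\le0$. With $s=\max\{0,-\mu_F\}$, Eq.~(\ref{Rb}) then gives $R_s\to0$. Since $n_L\to0$, $\MM_{22}(K,0)$ cannot remain positive on a fixed ball. This requires $\bar\Delta-\bar\mu\ge1/(2m_ra^2)$.

If $\bar\Delta=0$, then $\bar\mu<0$, and $\rho_F\to0$ uniformly by Eq.~(\ref{dout}). Equation (\ref{local}) gives
\[
n_B\ge\int_{N\ge1}h\ge\int_{N\ge1}(N-\rho_F)=(1-o(1))\,n_F,
\]
contrary to our assumption. Hence $\bar\Delta>0$.

Choose a fixed $r$ such that $N=0$ and Eq.~(\ref{neg}) holds for $k>r$. This region contributes $O(n_F)$ to $\Sigma_B$. On a complex neighborhood of $k\le r$, $|z|\le\bar\Delta/2$, the matrix $\MM$ converges to its diagonal vacuum form. For real arguments in this range, $\partial_z\MM$ and $-\partial\MM/\partial k^2$ are therefore eventually bounded above and below by positive constants. The eigenvalues $e_1\ge e_2$ of $\MM(k,0)$ are thus positive on balls of radii $k_1\ge k_2\ge0$, with $k_1^3+k_2^3=k_F^3$. Each eigenvalue produces at most one pole $E_i$ in the window, and $|E_i|\ge c|e_i|$.

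We now estimate Eq.~(\ref{D}) for $k\le r$. Energies with $x'-x\ge\bar\Delta/2$ contribute $O(n_F+C)$ to $\Sigma_B$, because $D(P,P')\le2(P_{11}P'_{22}+P_{22}P'_{11})$ and $\int\sigma_{22}/(1+|x'|)$ is bounded. The only other possibility is $x=E_1$ and $x'=E_2$, with $k_2<k<k_1$. There the residues are bounded, and
\[
E_2-E_1\ge c\,(e_1-e_2)\ge c'\,(k_1^2-k_2^2).
\]
This contribution is at most a constant times $(k_1^3-k_2^3)/(k_1^2-k_2^2)=O(k_F)$.

It follows that $\Sigma_B\to0$ while $\Delta\to\bar\Delta>0$. The last of Eqs.~(\ref{sc}) therefore forces $n_0=0$ beyond a finite coupling. By Eq.~(\ref{LT2}), the two spheres then hold exactly $n_B$ molecules and $n_F-n_B$ fermions per unit volume.

\section{Summary, Discussion, and Outlook}
\label{sec:sum}

We have shown that the fermion self-energy of a resonant BF mixture can be summed to all orders without violating the Luttinger theorem. The resulting equations have a solution at every coupling, density, and mass ratio. Negative quasiparticle weights and negative condensate densities, which limit the first-order RPA \cite{SSU}, cannot occur. The $T$-matrix polaron energy is reproduced exactly wherever the polaron lies below the molecule. The same equations also describe the molecular Fermi liquid, with its two Luttinger counts.

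These are exact statements about an approximation, and they do not bound its error with respect to the full Hamiltonian. The internal boson lines have the gap $\Delta$ and contain no phonon, and Efimov correlations are omitted. For equal masses, the polaron and the molecule of Section \ref{sec:lim} cross at $1/(k_Fa)\approx1.27$ \cite{Punk,CGL}, whereas diagrammatic Monte Carlo gives about $0.9$ \cite{Prokofev}.

We have not proved uniqueness or determined the order of the transition. Nor have we examined the mechanical stability of the homogeneous solutions, for which a boson-boson repulsion matters \cite{Gualerzi,Foster}. These questions call for a numerical solution, which we have not attempted. Equation (\ref{local}) holds at every step of an iteration and would check such a calculation at each momentum, while Eq.~(\ref{defect}) gives the remaining violation of the Luttinger theorem.

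\begin{thebibliography}{99}
\bibitem{Yan} Z. Z. Yan, Y. Ni, C. Robens, and M. W. Zwierlein, Science {\bf 368}, 190 (2020).
\bibitem{Fritsche} I. Fritsche {\it et al.}, Phys. Rev. A {\bf 103}, 053314 (2021).
\bibitem{Duda} M. Duda {\it et al.}, Nat. Phys. {\bf 19}, 720 (2023).
\bibitem{Luttinger} J. M. Luttinger, Phys. Rev. {\bf 119}, 1153 (1960); J. M. Luttinger and J. C. Ward, Phys. Rev. {\bf 118}, 1417 (1960).
\bibitem{SSU} T. Sogo, P. Schuck, and M. Urban, Phys. Rev. A {\bf 88}, 023613 (2013).
\bibitem{NSR} P. Nozi\`eres and S. Schmitt-Rink, J. Low Temp. Phys. {\bf 59}, 195 (1985).
\bibitem{US} M. Urban and P. Schuck, Phys. Rev. A {\bf 90}, 023632 (2014).
\bibitem{Durel} D. Durel and M. Urban, Phys. Rev. A {\bf 101}, 013608 (2020).
\bibitem{Pirolo} F. Pirolo, L. Pisani, and P. Pieri, arXiv:2607.28335.
\bibitem{Guidini} A. Guidini, G. Bertaina, D. E. Galli, and P. Pieri, Phys. Rev. A {\bf 91}, 023603 (2015).
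\bibitem{Chiarappa} C. L. Kosman Chiarappa, P. Bovini, and P. Pieri, arXiv:2606.14338.
\bibitem{Foster} S. Foster, O. Bleu, J. Levinsen, and M. M. Parish, arXiv:2601.12777.
\bibitem{PSB} S. Powell, S. Sachdev, and H. P. B\"uchler, Phys. Rev. B {\bf 72}, 024534 (2005).
\bibitem{PS} P. Pieri and G. C. Strinati, Eur. Phys. J. B {\bf 90}, 68 (2017).
\bibitem{Africani} N. Africani, H. E{\ss}l, A. Toschi, and M. Fabrizio, arXiv:2611.07933.
\bibitem{Manabe} K. Manabe and Y. Ohashi, Phys. Rev. A {\bf 103}, 063317 (2021).
\bibitem{KM} L. P. Kadanoff and P. C. Martin, Phys. Rev. {\bf 124}, 670 (1961).
\bibitem{Cances} \'E. Canc\`es, A. Kirsch, and S. Perrin-Roussel, arXiv:2406.03384.
\bibitem{GT} F. Gesztesy and E. Tsekanovskii, Math. Nachr. {\bf 218}, 61 (2000).
\bibitem{Chevy} F. Chevy, Phys. Rev. A {\bf 74}, 063628 (2006).
\bibitem{Combescot} R. Combescot, A. Recati, C. Lobo, and F. Chevy, Phys. Rev. Lett. {\bf 98}, 180402 (2007).
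\bibitem{Punk} M. Punk, P. T. Dumitrescu, and W. Zwerger, Phys. Rev. A {\bf 80}, 053605 (2009).
\bibitem{CGL} R. Combescot, S. Giraud, and X. Leyronas, Europhys. Lett. {\bf 88}, 60007 (2009).
\bibitem{Prokofev} N. Prokof'ev and B. Svistunov, Phys. Rev. B {\bf 77}, 020408 (2008).
\bibitem{Gualerzi} C. Gualerzi, L. Pisani, and P. Pieri, SciPost Phys. {\bf 19}, 039 (2025).
\end{thebibliography}

\end{document}
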